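\documentclass[twoside]{article}
\usepackage{amssymb,amsmath}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\bV}{\mathbf V}
\newcommand{\msb}{\overline{\rm MS}}

\begin{document}
\title{Inclusive Single Hadron Production in Neutral Current Deep-Inelastic Scattering at Small $x$ to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The leading small-$x$ logarithms of the $\msb$ coefficient functions for single hadron production in neutral current deep-inelastic scattering are determined to all orders in $\alpha_s$. The result includes photon and $Z$ exchange and is exact in the momentum fraction $z$, the transverse momentum and the azimuth of the fragmenting parton. It is expressed through two hypergeometric functions. The coefficient functions integrated over transverse momentum are also resummed, and at finite transverse momentum the logarithms of $x$ and $z$ in gluon fragmentation are summed jointly. The terms of order $\alpha_s^4$ and higher lie beyond the existing fixed-order calculations. At low transverse momentum a known three-loop result is reproduced.
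\end{abstract}

\section{Introduction}
Collinear factorization separates the production of a hadron in deep-inelastic scattering (DIS) into parton densities, fragmentation functions and perturbative coefficient functions. At small Bjorken $x$ each new order of the coefficient functions brings one more power of $\ln(1/x)$. Control of this region, where the HERA measurements of forward pions lie, requires these logarithms to all orders.

At finite transverse momentum the next-to-leading order (NLO) is $O(\alpha_s^2)$~\cite{NLO}. Sandoval~\cite{Sandoval} included $Z$ exchange at that order, and the $O(\alpha_s^3)$ correction has recently been computed numerically~\cite{Dong1}. After integration over transverse momentum, the electroweak coefficient functions are known at $O(\alpha_s^2)$~\cite{EW} and photon exchange at $O(\alpha_s^3)$~\cite{Dong2,Ahmed}. Higher orders have been obtained near threshold~\cite{SV}. A recent review~\cite{BS} notes that all-order resummation at small $x$ or small $z$ has not been considered.

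In this work the small-$x$ resummation is carried out at leading logarithmic (LL) accuracy, including $Z$ exchange. The main result is equation~(\ref{main}). Equation~(\ref{int}) gives the coefficient functions integrated over transverse momentum, and equation~(\ref{gluon}) covers small $z$.

The method is high-energy factorization~\cite{CCH}, as matched to the $\msb$ scheme for inclusive DIS by Catani and Hautmann~\cite{CH}; see~\cite{HELL} for inclusive electroweak exchange and~\cite{FM,Marzani} for transverse momentum spectra in hadron collisions. Unintegrated cross sections for quark production at small $x$ are well known~\cite{NZ,MXY,AMT}, and Mellin transforms similar to ours occur in forward Drell--Yan production~\cite{MSS}. Section~\ref{sec:gluon} builds on the BFKL description of forward jets and pions~\cite{forward,BDW} and of inclusive gluons~\cite{KT}. The new results are the explicit all-order $\msb$ coefficient functions and their consequences.

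\section{Theoretical formalism}
We consider $e(l)+p(P)\to e(l')+h(p_h)+X$ with unpolarized beams and massless quarks. With $q=l-l'$ and $Q^2=-q^2$,
\begin{equation}
x=\frac{Q^2}{2P\cdot q},\qquad y=\frac{P\cdot q}{P\cdot l},\qquad z_h=\frac{P\cdot p_h}{P\cdot q}.
\end{equation}
In the boson--proton frame the hadron has transverse momentum $P_T$, at an angle $\phi$ to that of the leptons. We write $\bar y=1-y$, and likewise $\bar z$, $\bar u$ and $\bar\gamma$. The cross section is
\begin{equation}
\frac{d\sigma^h}{dx\,dQ^2\,dz_h\,dP_T^2\,d\phi}=\frac{\alpha^2}{xQ^4}\sum_i Y_iF_i ,
\end{equation}
where
\begin{align}
Y_T&=1+\bar y^2, & Y_L&=2\bar y, & Y_{TL}&=2(2-y)\sqrt{\bar y}\cos\phi,\nonumber\\
Y_A&=1-\bar y^2, & Y_{TT}&=2\bar y\cos2\phi, & Y_{AL}&=2y\sqrt{\bar y}\cos\phi .
\end{align}
Terms odd in $\phi$ will be seen to vanish at LL accuracy. In terms of the momentum densities $G_a(x)=xf_a(x)$ at the scale $\mu$,
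\begin{equation}
F_i=\sum_{a,b}\int_x^1d\hat x\,G_a\Big(\frac x{\hat x}\Big)\int_{z_h}^1\frac{d\zeta}{\zeta^3}\,D_b^h(\zeta)\,
C_i^{ab}\Big(\hat x,\;z=\frac{z_h}\zeta,\;p^2=\frac{P_T^2}{\zeta^2}\Big).
\end{equation}

An electron of helicity $\eta=\pm1$ couples to a quark of flavour $f$ and helicity $\eta'$ with strength $g_{\eta\eta'}=e_f-\chi_Z(v_e-\eta a_e)(v_f-\eta'a_f)$. Here $a=T^3$, $v=T^3-2e\sin^2\theta_W$ and $\chi_Z=Q^2/[(Q^2+M_Z^2)\sin^22\theta_W]$. As in~\cite{Sandoval}, two combinations occur:
\begin{align}
\lambda_f^T&=\tfrac14\sum g_{\eta\eta'}^2=e_f^2-2e_fv_fv_e\chi_Z+(v_e^2+a_e^2)(v_f^2+a_f^2)\chi_Z^2,\nonumber\\
\lambda_f^A&=\tfrac14\sum\eta\eta'g_{\eta\eta'}^2=-2e_fa_fa_e\chi_Z+4a_fa_ev_fv_e\chi_Z^2 .\label{lam}
\end{align}
We set $\lambda_i=\lambda_f^T$ for $i=T,L,TL,TT$, and $\lambda_i=\lambda_f^A$ for $i=A,AL$. The latter changes sign if the fragmenting quark is replaced by an antiquark, and again if the electron is replaced by a positron.

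Let $a_s=\alpha_s/4\pi$, $\ab=C_A\alpha_s/\pi$ and $C(N)=\int_0^1d\hat x\,\hat x^NC(\hat x)$. The LL terms are those of order $a_s(\ab/N)^n$. For $n\ge1$ they are converted to $\hat x$ space by
\begin{equation}\label{inv}
\frac1{N^n}\ \longleftrightarrow\ \frac{\ln^{n-1}(1/\hat x)}{(n-1)!\;\hat x}.
\end{equation}
They arise from a gluon ladder, strongly ordered in rapidity, which joins the incoming parton to a $q\bar q$ pair created by the boson. The BFKL eigenvalues~\cite{BFKL} are
\begin{equation}
\chi_n(\nu)=2\psi(1)-\psi(\nu+n/2)-\psi(1-\nu+n/2).
\end{equation}
The gluon anomalous dimension $\gamma$ solves $N=\ab\chi_0(\gamma)$, so that $\gamma=\ab/N+2\zeta_3(\ab/N)^4+\dots$

We use the following result of~\cite{CCH,CH}. Let $\hat\sigma(\bk)$ be the hard cross section on an off-shell gluon of transverse momentum $\bk$, polarized along $P$ and integrated over its longitudinal momentum. Suppose that its angular average has a finite limit at $\bk=0$, normalized to the $N=0$ moment of the on-shell coefficient. Then the LL $\msb$ coefficient functions for an incoming gluon, and for an incoming quark or antiquark in the pure singlet channel, are
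\begin{equation}\label{CH}
C^g=R\,\gamma\int\frac{d^2k}{\pi k^2}\Big(\frac{k^2}{\mu^2}\Big)^\gamma\hat\sigma(\bk),\qquad
C^q=\frac{C_F}{C_A}\big(C^g-C^g|_{\gamma=0}\big).
\end{equation}
The process-independent factor $R$ is
\begin{align}
R&=\left[\frac{\Gamma(1-\gamma)\,\chi_0(\gamma)}{-\gamma\,\Gamma(1+\gamma)\,\chi_0'(\gamma)}\right]^{1/2}
\exp\left[\gamma\psi(1)+\int_0^\gamma dt\,\frac{\psi'(1)-\psi'(1-t)}{\chi_0(t)}\right]\nonumber\\
&=1+\tfrac83\zeta_3\gamma^3-\tfrac34\zeta_4\gamma^4+\dots
\end{align}
We also need the anomalous dimension for $g\to q$, for a single quark~\cite{CH},
\begin{equation}\label{gqg}
\frac{\gamma_{qg}}{a_s}=\frac23+\frac{10}9\gamma+\frac{28}{27}\gamma^2+\Big(\frac{164}{243}+\frac43\zeta_3\Big)\gamma^3
+\Big(\frac{244}{729}+\frac59\zeta_3\Big)\gamma^4+\dots,
\end{equation}
which is now known in closed form~\cite{BFS}.

\section{Quark fragmentation at finite transverse momentum}\label{sec:quark}
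Take $0<z<1$ and $p>0$ fixed. Each logarithm of $\hat x$ comes from the rapidity integral of a parton in the ladder, so observing one of these partons at fixed $z$ costs a logarithm. At LL accuracy the hadron therefore comes from the $q\bar q$ pair. Define
\begin{equation}
m^2=z\bar zQ^2,\qquad \Delta=p^2+m^2,\qquad u=\frac{p^2}\Delta,\qquad \kappa=\frac{\pi\gamma}{\sin\pi\gamma},
\end{equation}
and
\begin{equation}
\Phi_1={}_2F_1(\gamma,1-\gamma;1;u),\qquad \Phi_2=\gamma\;{}_2F_1(\gamma,1-\gamma;2;u).
\end{equation}
We will show that, to all orders in $\ab/N$,
\begin{equation}\label{main}
\boxed{\;C_i^{gq}(N,z,p^2)=a_s\,\lambda_i\,\frac{Q^2}{\Delta^2}\,R\,\kappa\,\Big(\frac\Delta{\mu^2}\Big)^\gamma K_i\;}
\end{equation}
with
\begin{align}
K_T&=(z^2+\bar z^2)\,U_T, & K_L&=4z\bar z\,U_L, & K_{TL}&=2(z-\bar z)\sqrt{z\bar z}\,U_{TL},\nonumber\\
K_A&=(z-\bar z)\,U_T, & K_{TT}&=2z\bar z\,U_{TT}, & K_{AL}&=2\sqrt{z\bar z}\,U_{TL}.\label{K}
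\end{align}
Writing $\rho=1-2\gamma$ and $\beta=\gamma+2\rho u$, the four functions $U$ are
\begin{align}
U_L&=\bar u\beta\,\Phi_1+u(\beta-\rho)\,\Phi_2, & U_T&=\Phi_1-U_L,\nonumber\\
U_{TL}&=\sqrt{u\bar u}\,\big[(\beta-\rho)\,\Phi_1-\beta\,\Phi_2\big], & U_{TT}&=U_L-\Phi_2 .\label{U}
\end{align}
The quark-initiated channels follow from the second relation in~(\ref{CH}). In all of them $\lambda_i$ refers to the flavour that fragments.

We first obtain the off-shell cross section. The gluon attaches either to the observed quark or to the antiquark. Its vertex $P\!\!\!\!/\,$ removes the off-shell part of the adjacent quark numerator. The two diagrams therefore combine, up to a common factor, into
\begin{equation}\label{amp}
\frac{\mathcal N(\bp)}\Delta-\frac{\mathcal N(\bp-\bk)}{\Delta'},\qquad \Delta'=(\bp-\bk)^2+m^2 .
\end{equation}
Here $\mathcal N(\bp)$ is the contraction of the lepton current with the current of an on-shell pair of transverse momenta $\pm\bp$.

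We represent transverse vectors by complex numbers, with the real axis in the lepton plane, and set $q^+=1$. The ratios of transverse to plus momentum are $Q\sqrt{\bar y}$ for $l$, $Q/\sqrt{\bar y}$ for $l'$, $\bp/z$ for the quark and $-\bp/\bar z$ for the antiquark. Spinor products are proportional to differences of these ratios. For equal electron and quark helicities the Fierz identity gives
\begin{equation}
\mathcal N\propto\Big(\frac Q{\sqrt{\bar y}}-\frac\bp z\Big)\Big(Q\sqrt{\bar y}+\frac{\bp^*}{\bar z}\Big)
=\frac{Q\,\big(z\bp^*-\bar z\bar y\,\bp+2z\bar zQ\sqrt{\bar y}\big)}{z\bar z\sqrt{\bar y}}-\frac\Delta{z\bar z}.
\end{equation}
The last term cancels in~(\ref{amp}). For opposite helicities the quark and antiquark are interchanged. With
\begin{equation}
\bV=\frac\bp\Delta-\frac{\bp-\bk}{\Delta'},\qquad S=\frac1\Delta-\frac1{\Delta'},
\end{equation}
the two amplitudes are
\begin{equation}\label{M}
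M_+=z\bV^*-\bar z\bar y\bV+2z\bar zQ\sqrt{\bar y}\,S,\qquad
M_-=z\bar y\bV-\bar z\bV^*+2z\bar zQ\sqrt{\bar y}\,S .
\end{equation}
The helicity sum is proportional to $\lambda_f^T(|M_+|^2+|M_-|^2)+\lambda_f^A(|M_+|^2-|M_-|^2)$.

Let $V_\parallel$ and $V_\perp$ be the components of $\bV$ along and across $\bp$. Terms odd in $\phi$ are odd in $V_\perp$, and vanish on averaging over the direction of $\bk$. The coefficients of the $Y_i$ give $\hat\sigma_i=a_s\lambda_iQ^2X_i/k^2$, where
\begin{align}
X_T&=(z^2+\bar z^2)|\bV|^2, & X_A&=(z-\bar z)|\bV|^2,\nonumber\\
X_L&=4z\bar z\,m^2S^2, & X_{TT}&=2z\bar z\,(V_\perp^2-V_\parallel^2),\label{X}\\
X_{TL}&=2(z-\bar z)\sqrt{z\bar z}\,mSV_\parallel, & X_{AL}&=2\sqrt{z\bar z}\,mSV_\parallel .\nonumber
\end{align}
The common normalization is fixed by the Born term of $C_T^{gq}$, and agrees with the dipole formula~\cite{NZ}. Since $m>0$, every $\hat\sigma_i$ is bounded and its angular average has a limit at $\bk=0$. Equation~(\ref{CH}) thus applies and reads
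\begin{equation}
C_i^{gq}=a_s\lambda_iQ^2R\,\mu^{-2\gamma}\langle X_i\rangle,\qquad
\langle X\rangle=\gamma\int\frac{d^2k}\pi\,(k^2)^{\gamma-2}X .
\end{equation}
We evaluate these integrals for $0<\gamma<1$, doing the angular integration first.

They all reduce to two scalar integrals. Expanding the squares gives
\begin{equation}\label{trace}
|\bV|^2+m^2S^2=\frac{k^2}{\Delta\Delta'} .
\end{equation}
Next let $L=\ln(\Delta'/\Delta)$, so that $\partial_{m^2}L=-S$ and $\nabla_\bp L=-2\bV$. If an operator $c^{jk}\partial_j\partial_k$ with constant coefficients annihilates both $\Delta$ and $\Delta'$, then
\begin{equation}
c^{jk}\partial_j\partial_k(\Delta L)=-\Delta\,c^{jk}\,\partial_jL\,\partial_kL .
\end{equation}
The operators $\partial_{m^2}^2$, $\partial_{m^2}\partial_\parallel$ and $\partial_\parallel^2-\partial_\perp^2$ have this property. The function $W(p^2,m^2)=\Delta\langle L\rangle$ therefore satisfies
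\begin{equation}\label{der}
\Delta\langle S^2\rangle=-\partial_{m^2}^2W,\quad
\Delta\langle SV_\parallel\rangle=-p\,\partial_{p^2}\partial_{m^2}W,\quad
\Delta\langle V_\perp^2-V_\parallel^2\rangle=p^2\partial_{p^2}^2W .
\end{equation}

One Feynman parameter gives, for $0<s<\min(1,n)$,
\begin{equation}\label{feyn}
\int\frac{d^2k}\pi\frac{(k^2)^{s-1}}{\Delta'^{\,n}}=\Delta^{s-n}\,\frac{\Gamma(s)\Gamma(n-s)}{\Gamma(n)}\;{}_2F_1(n-s,s;1;u).
\end{equation}
For $n=1$ and $s=\gamma$ this is
\begin{equation}\label{sc1}
\Big\langle\frac{k^2}{\Delta\Delta'}\Big\rangle=\kappa\,\Delta^{\gamma-2}\,\Phi_1 .
\end{equation}
The continuation of~(\ref{feyn}) to $-1<s<0$ is the transform of $\Delta'^{-n}-\Delta^{-n}$. Its derivative at $n=0$, with $s=\gamma-1$, yields
\begin{equation}
W=\frac\kappa{\bar\gamma}\,\Delta^\gamma\;{}_2F_1(1-\gamma,\gamma-1;1;u).
\end{equation}
Comparison of the power series in $u$ shows that
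\begin{equation}\label{rel}
{}_2F_1(1-\gamma,\gamma-1;1;u)=\bar u\Phi_1+u\Phi_2,\qquad \bar u\Phi_1'=\bar\gamma\Phi_2,\qquad (u\Phi_2)'=\gamma\Phi_1 .
\end{equation}

On a function $\Delta^cg(u)$ the derivatives $\partial_{m^2}$ and $\partial_{p^2}$ give $\Delta^{c-1}(cg-ug')$ and $\Delta^{c-1}(cg+\bar ug')$. By~(\ref{rel}), $\partial_{m^2}W$ and $\partial_{p^2}W$ are then $\kappa\Delta^{\gamma-1}/\bar\gamma$ times
\begin{equation}
w_1=(\gamma+\rho u)\Phi_1-\rho u\Phi_2\qquad\text{and}\qquad w_2=w_1-\bar\gamma(\Phi_1-\Phi_2),
\end{equation}
respectively. Also $\bar uw_1'=\bar\gamma\,[\rho\bar u\Phi_1+(\gamma+\rho u)\Phi_2]$. Differentiating once more and using~(\ref{der}), we find
\begin{align}
\langle m^2S^2\rangle&=\kappa\Delta^{\gamma-2}\;\bar u\,(w_1+uw_1'/\bar\gamma)&&=\kappa\Delta^{\gamma-2}\,U_L,\nonumber\\
\langle mSV_\parallel\rangle&=\kappa\Delta^{\gamma-2}\sqrt{u\bar u}\,(w_1-\bar uw_1'/\bar\gamma)&&=\kappa\Delta^{\gamma-2}\,U_{TL},\\
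\langle V_\perp^2-V_\parallel^2\rangle&=\kappa\Delta^{\gamma-2}\;u\,(\bar uw_2'/\bar\gamma-w_2)&&=\kappa\Delta^{\gamma-2}\,U_{TT}.\nonumber
\end{align}
Finally, (\ref{trace}) and~(\ref{sc1}) give $\langle|\bV|^2\rangle=\kappa\Delta^{\gamma-2}U_T$. This completes the derivation of~(\ref{main}).

Any fixed order can be read off from
\begin{equation}\label{ser}
\Phi_1=1+\gamma\sum_{n\ge1}\frac{u^n}n\Big(1-\frac\gamma n\Big)\prod_{j=1}^{n-1}\Big(1-\frac{\gamma^2}{j^2}\Big),\qquad
\Phi_2=\frac\gamma u\int_0^u du'\,\Phi_1 .
\end{equation}
Let $H_1=-\ln\bar u$, $H_2={\rm Li}_2(u)$, $H_{12}=\sum_{n>j\ge1}u^n/(nj^2)$ and $E=1-\bar uH_1/u$. Up to $O(\gamma^4)$,
\begin{align}
\Phi_1&=1+\gamma H_1-\gamma^2H_2-\gamma^3H_{12},\qquad \Phi_2=\gamma+\gamma^2E+\gamma^3(E-H_2),\nonumber\\
U_L&=2u\bar u+\gamma\big[1-6u\bar u+2u\bar uH_1\big]+2\bar u\gamma^2\big[u(1-H_2)+(1-3u)H_1\big]\nonumber\\
&\quad+\gamma^3\big[2u\bar u(E-H_{12})-(1-6u\bar u)H_2\big],\label{exp}\\
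\frac{U_{TL}}{\sqrt{u\bar u}}&=(2u-1)\big[1+\gamma(H_1-3)+\gamma^2(1-H_2)+\gamma^3(E+3H_2-H_{12})\big]\nonumber\\
&\quad+\gamma^2(5-6u)H_1,\nonumber
\end{align}
and $R\kappa=1+\zeta_2\gamma^2+\frac83\zeta_3\gamma^3$. In~(\ref{main}), the term linear in $\gamma$ is the small-$\hat x$ limit at the order computed in~\cite{Sandoval}, and the quadratic term belongs to the order of~\cite{Dong1}. The coefficient of $a_s\gamma^3$, multiplied by $32C_A^3a_s^4\ln^2\hat x/\hat x$, is the leading term at the next order.

\section{Integration over the transverse momentum}
Parseval's identity gives
\begin{align}
\int d^2p\;S^2&=2\int d^2r\,K_0^2(mr)\,(1-\cos\bk\cdot\br),\nonumber\\
\int d^2p\;V_jV_k&=2\int d^2r\,m^2K_1^2(mr)\,\frac{r_jr_k}{r^2}\,(1-\cos\bk\cdot\br),\label{pars}
\end{align}
where $K_0$ and $K_1$ are Bessel functions. The remaining integrals are
\begin{align}
\gamma\int_0^\infty dk^2(k^2)^{\gamma-2}\big\{1-J_0(kr),\;J_2(kr)\big\}
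&=\Big(\frac{r^2}4\Big)^{\bar\gamma}\frac{\Gamma(1+\gamma)}{\Gamma(2-\gamma)}\Big\{\frac1{1-\gamma},\;\frac1{2-\gamma}\Big\},\nonumber\\
\int_0^\infty dr^2\Big(\frac{r^2}4\Big)^{s-1}K_n^2(r)&=\frac{\Gamma^2(s)\,\Gamma(s+n)\,\Gamma(s-n)}{\Gamma(2s)} .\label{bess}
\end{align}
Hence $m^2\!\int dp^2\langle m^2S^2\rangle=m^{2\gamma}I$ and $m^2\!\int dp^2\langle|\bV|^2\rangle=m^{2\gamma}I_T$, with
\begin{equation}
I(\gamma)=\frac{1-\gamma}{3-2\gamma}\,\frac{\Gamma(1+\gamma)\,\Gamma^3(1-\gamma)}{\Gamma(2-2\gamma)},\qquad
I_T(\gamma)=\frac{2-\gamma}{1-\gamma}\,I(\gamma).
\end{equation}
At $\mu=Q$ the three coefficient functions that survive the azimuthal integration become
\begin{align}
C_L^{gq}(N,z)&=4a_s\lambda_L\,RI\,(z\bar z)^\gamma,\nonumber\\
C_T^{gq}(N,z)&=a_s\lambda_T\Big\{RI_T\,(z^2+\bar z^2)\,z^{\gamma-1}\big[\bar z^{\gamma-1}\big]_++B\,\delta(1-z)\Big\},\label{int}\\
C_A^{gq}(N,z)&=a_s\lambda_A\Big\{RI_T\,(z-\bar z)\,z^{\gamma-1}\big[\bar z^{\gamma-1}\big]_++B\,\delta(1-z)\Big\},\nonumber
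\end{align}
where $B=(RI_T-\gamma_{qg}/a_s)/\gamma$.

For $z<1$ this has just been shown. At $z=1$ the splitting of the incoming gluon into a quark is collinear singular, and $B$ needs a separate argument. The momentum sum rule of the fragmentation functions requires $\sum_b\int dz\,z\,C_i^{gb}$ to equal the inclusive coefficient function. The weight $z$ removes the rapidity logarithm of any ladder parton, so only the pair contributes to this sum at LL accuracy.

Per flavour and per unit coupling, the inclusive results of~\cite{CH} are $C_L^g=a_sRh_L(\gamma)$ and $C_T^g=a_sRh_T(\gamma)-2\gamma_{qg}/\gamma$, with
\begin{equation}\label{h}
h_L(\nu)=4I(\nu)\frac{\Gamma^2(1+\nu)}{\Gamma(2+2\nu)},\qquad
h_T(\nu)=\frac{(1+\nu)(2-\nu)}{2\nu(1-\nu)}\,h_L(\nu).
\end{equation}
Now $I_T\int_0^1dz\,(z^2+\bar z^2)(z\bar z)^{\gamma-1}=h_T(\gamma)$ and $\bar z^{\gamma-1}=\delta(1-z)/\gamma+[\bar z^{\gamma-1}]_+$. The sum rule therefore fixes $B$ in $C_T$ as stated. The inclusive functions obey the colour relation in~(\ref{CH})~\cite{CH}, so it holds for the endpoint term as well.

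The difference $X_T-X_A=2\bar z^2|\bV|^2$ produces no singularity at $z=1$. Equation~(\ref{CH}) applies to it directly, and $C_A$ has the same $B$.

The expansions needed through $O(\alpha_s^4)$ are
\begin{align}
RI&=\tfrac13+\tfrac59\gamma+\tfrac{28}{27}\gamma^2+\big(\tfrac{164}{81}+\tfrac29\zeta_3\big)\gamma^3+\dots,\nonumber\\
RI_T&=\tfrac23+\tfrac{13}9\gamma+\tfrac{80}{27}\gamma^2+\big(\tfrac{484}{81}+\tfrac49\zeta_3\big)\gamma^3+\dots,\\
B&=\tfrac13+\tfrac{52}{27}\gamma+\big(\tfrac{1288}{243}-\tfrac89\zeta_3\big)\gamma^2
+\big(\tfrac{8492}{729}+\tfrac{11}{27}\zeta_3-\tfrac52\zeta_4\big)\gamma^3+\dots\nonumber
\end{align}
One order beyond~\cite{Dong2,Ahmed}, for $z<1$ and with $\ell=\ln(z\bar z)$, the leading terms are thus
\begin{align}
C_L^{gq}\big|_{a_s^4}&\simeq128\,C_A^3\lambda_f^T\,\frac{\ln^2\hat x}{\hat x}
\Big[\frac{164}{81}+\frac29\zeta_3+\frac{28}{27}\ell+\frac5{18}\ell^2+\frac1{18}\ell^3\Big],\\
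C_T^{gq}\big|_{a_s^4}&\simeq32\,C_A^3\lambda_f^T\,\frac{\ln^2\hat x}{\hat x}\,\frac{z^2+\bar z^2}{z\bar z}
\Big[\frac{484}{81}+\frac49\zeta_3+\frac{80}{27}\ell+\frac{13}{18}\ell^2+\frac19\ell^3\Big].\nonumber
\end{align}

\section{Gluon fragmentation and forward hadrons}\label{sec:gluon}
When $z\to0$ at fixed $p/Q$, the fragmentation of ladder partons is enhanced by $1/z$. We now sum all terms of order $a_s\ab\,z^{-1}(\ab\ln z)^j(\ab/N)^n$.

The pair is no longer observed, so the squares of~(\ref{M}) are integrated over $z$ and $\bp$. The term $A$ is odd under $z\to\bar z$. The terms $TL$ and $AL$ are odd under $\bp\to\bk-\bp$, which preserves $\bV$ and reverses $S$. Only $T$, $L$ and $TT$ remain. The first two have the Mellin transforms~(\ref{h}).

The $TT$ term is the integral of $-2z\bar z\,{\rm Re}\,\bV^2$. By~(\ref{pars}) it is proportional to $\cos2\phi_k$, where $\phi_k$ is the azimuth of $\bk$, and contains $J_2$ in place of $1-J_0$. Equation~(\ref{bess}) then gives $h_{TT}=-h_L/2$. Let $n=0$ for $T,L$ and $n=2$ for $TT$, and let $\Lambda=\sum_f\lambda_f^T$. Adding the part of the ladder between the pair and the observed gluon, whose length in rapidity is $\ln(1/z)$, we obtain
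\begin{equation}
\Sigma_i(\bk)=a_s\Lambda\cos n\phi_k\int\frac{d\nu}{2\pi i}\,\frac{h_i(\nu)}\nu\Big(\frac{Q^2}{k^2}\Big)^\nu z^{-\ab\chi_n(\nu)},
\qquad {\rm Re}\,\nu=\tfrac12 .
\end{equation}

The observed gluon is emitted with the real BFKL kernel $\ab\,(dz/z)\,d^2p/(\pi p^2)$~\cite{BFKL,KT}. The hard factor to be inserted in~(\ref{CH}) is therefore $\ab\,\Sigma_i(\bk-\bp)/(zp^2)$. Order by order it is smooth at $\bk=0$ and has only integrable logarithms at $\bk=\bp$. The rest of the ladder is probed at $\hat x/z$, which supplies a factor $z^N$.

The convolution over $\bk$ is done with the Fourier transform
\begin{equation}
\int\frac{d^2k}\pi\,\frac{e^{i\bk\cdot\br+in\phi_k}}{(k^2)^\nu}=i^ne^{in\phi_r}\Big(\frac{r^2}4\Big)^{\nu-1}\omega_n(\nu),\qquad
\omega_n(\nu)=\frac{\Gamma(1-\nu+n/2)}{\Gamma(\nu+n/2)} .
\end{equation}
The transform of $\gamma(k^2)^{\gamma-1}$ is $(r^2/4)^{-\gamma}\,\Gamma(1+\gamma)/\Gamma(1-\gamma)$, so the convolution shifts the exponent $\nu$ to $\nu-\gamma$. For $0<\gamma<\frac12$, and hence as a power series in $\gamma$,
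\begin{align}
C_i^{gg}(N,z,p^2)&=\frac{a_s\ab\Lambda}{p^2}\,z^{N-1}R\,\frac{\Gamma(1+\gamma)}{\Gamma(1-\gamma)}\Big(\frac{p^2}{\mu^2}\Big)^\gamma\nonumber\\
&\quad\times\int\frac{d\nu}{2\pi i}\,\frac{h_i(\nu)}\nu\,\frac{\omega_n(\nu)}{\omega_n(\nu-\gamma)}
\Big(\frac{Q^2}{p^2}\Big)^\nu z^{-\ab\chi_n(\nu)} .\label{gluon}
\end{align}
For an incoming quark the lowest rung of the ladder is the scattered quark itself, which can also fragment. Thus
\begin{equation}\label{gq}
C_i^{qq}=\frac{C_F}{C_A}\,C_i^{gg}\big|_{\gamma=0},\qquad
C_i^{qg}=\frac{C_F}{C_A}\Big(C_i^{gg}-C_i^{gg}\big|_{\gamma=0}\Big),
\end{equation}
with the factor $z^N$ kept in both. The terms with $\gamma=0$ have the known forward jet form~\cite{forward,BDW}.

Integration over $z$ replaces $\ab z^{N-1-\ab\chi_n}$ by $\ab/(N-\ab\chi_n)$, so that these channels become leading logarithms of $\hat x$. The $z$ integral of~(\ref{main}) converges, because the functions $U$ grow at most logarithmically as $u\to1$. The sum of the two contributions is the complete LL transverse momentum spectrum integrated over rapidity, in all partonic channels.

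\section{Comparisons with fixed-order results}
At $O(\alpha_s)$ the kinematics impose $u=1-\hat x$. Setting $\gamma=0$ in~(\ref{U}) gives
\begin{equation}
U_T=\hat x^2+(1-\hat x)^2,\quad U_L=U_{TT}=2\hat x(1-\hat x),\quad U_{TL}=(1-2\hat x)\sqrt{\hat x(1-\hat x)} .
\end{equation}
With~(\ref{K}) these are the known coefficients for $\gamma^*g\to q\bar q$~\cite{BBDM}. The $z$ integral of $C_L^{gq}$ in~(\ref{int}) reproduces the inclusive result of~\cite{CH} to all orders.

A stronger test concerns the dependence on $u$ at three loops. For $p\ll Q$ and $z$ near one, $C_T^{gq}$ must reduce to the matching coefficient $\mathcal I_{qg}$ of the transverse-momentum-dependent quark density, since the other factors in that limit have no poles at $N=0$. In this region $Q^2dz/\Delta^2=du/p^2$, and~(\ref{main}) integrates to
\begin{equation}\label{tmd}
\frac{a_s\lambda_T}{p^2}\Big(\frac{p^2}{\mu^2}\Big)^\gamma R\,\tau(\gamma),\qquad \tau=\kappa\int_0^1du\,u^{-\gamma}\,U_T .
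\end{equation}
By~(\ref{rel}), the moments $\mathcal M_s=\int_0^1du\,u^s\Phi_1$ obey $(s+\gamma)(s+\bar\gamma)\mathcal M_s=\gamma/\kappa+s^2\mathcal M_{s-1}$. The term with $\Phi_2$ reduces to them after an integration by parts, and we get
\begin{equation}
\tau=\frac{(2-\gamma)\,\kappa\,\mathcal M_{-\gamma}-\gamma^2/\bar\gamma^2}{3-2\gamma},\qquad
\mathcal M_{-\gamma}=\frac{1-2\zeta_2\gamma^2-\zeta_3\gamma^3}{1-2\gamma}+O(\gamma^4).
\end{equation}
The second formula follows by integrating~(\ref{ser}) term by term. Hence
\begin{equation}
\tau=\tfrac23+\tfrac{13}9\gamma+\big(\tfrac{71}{27}-\tfrac23\zeta_2\big)\gamma^2
+\big(\tfrac{412}{81}-\tfrac{13}9\zeta_2-\tfrac23\zeta_3\big)\gamma^3+\dots
\end{equation}
We transform~(\ref{tmd}) to impact parameter $b$ and choose $\mu=2e^{-\gamma_E}/b$. The contribution at $p=0$ is $-\gamma_{qg}/\gamma$, as required by the integrated result~(\ref{int}). Then
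\begin{align}
\mathcal I_{qg}&=a_sR\,\tau\,e^{2\gamma_E\gamma}\frac{\Gamma(\gamma)}{\Gamma(1-\gamma)}-\frac{\gamma_{qg}}\gamma\nonumber\\
&=a_s\Big[\tfrac13+\big(\tfrac{43}{27}-\tfrac23\zeta_2\big)\gamma
+\big(\tfrac{1072}{243}-\tfrac{13}9\zeta_2-\tfrac23\zeta_3\big)\gamma^2+\dots\Big].
\end{align}
By~(\ref{inv}), the leading two- and three-loop terms are
\begin{equation}
\hat x\,\mathcal I_{qg}\simeq a_s^2C_A\Big(\frac{172}{27}-\frac83\zeta_2\Big)
+a_s^3C_A^2\Big(\frac{208}9\zeta_2+\frac{32}3\zeta_3-\frac{17152}{243}\Big)\ln\hat x .
\end{equation}
Both agree exactly with the direct calculation in equation~(18) of~\cite{Luo}. The quark channels agree with equation~(19) of that paper. The resummation of this limit was studied earlier by Marzani~\cite{Marzani}, and we use it only as a check.

\section{Effects of the $Z$ boson and azimuthal dependence}
For $\pi^0$ production, or for a sum over hadron charges, $D_q^h=D_{\bar q}^h$ and the terms with $\lambda_f^A$ cancel. To all orders the LL cross section is then $\sum_f\lambda_f^T\sigma_f$, where $\sigma_f$ is the cross section for a photon with unit coupling to flavour $f$ alone. It is the same for electrons and positrons.

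Whenever the $\sigma_f$ are non-negative, the ratio of the cross sections with and without the $Z$ boson is a weighted mean of $\lambda_u^T/e_u^2$ and $\lambda_d^T/e_d^2$. It lies between these two numbers for any parton densities and fragmentation functions. For $\sin^2\theta_W=0.23$, equation~(\ref{lam}) puts the effect between $0.03\%$ and $0.11\%$ at $Q^2=70$~GeV$^2$, in line with the absence of a visible effect in~\cite{Sandoval}. At $Q^2=10^4$~GeV$^2$ the range is $11\%$ to $56\%$, although small $x$ at that scale requires energies above those of HERA.

For the difference between a hadron and its antiparticle at fixed $z_h$, the terms with $\lambda_f^T$ cancel instead. The whole LL contribution then requires $Z$ exchange. It is fixed by the all-order relations
\begin{equation}
\frac{C_A^{gq}}{\lambda_f^A}=\frac{2z-1}{z^2+\bar z^2}\,\frac{C_T^{gq}}{\lambda_f^T},\qquad
(2z-1)\,\frac{C_{AL}^{gq}}{\lambda_f^A}=\frac{C_{TL}^{gq}}{\lambda_f^T}.
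\end{equation}
These parity-odd structure functions are driven by the gluon density, which does not contribute to the inclusive neutral current $xF_3$.

Finally, the lowest-order relation $F_L=2F_{TT}$ is broken by the leading logarithms, since $K_L-2K_{TT}=4z\bar z\,\Phi_2$. The breaking begins with
\begin{equation}
C_L^{gq}-2C_{TT}^{gq}\simeq16\,C_A\,a_s^2\,\lambda_f^T\,\frac{m^2}{\hat x\,\Delta^2},
\end{equation}
and $\Phi_2$ is positive for all $u$ when $0<\gamma<1$.

\section{Conclusions}
The leading small-$x$ terms of the $\msb$ coefficient functions for single hadron production in neutral current DIS were obtained to all orders in $\alpha_s$, both at finite transverse momentum and integrated over it. At finite transverse momentum the leading small-$z$ terms were summed with them. To our knowledge these are the first small-$x$ results for these coefficient functions at $O(\alpha_s^4)$ and above, and the first with $Z$ exchange beyond $O(\alpha_s^2)$.

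The results rest on the high-energy factorization of~\cite{CCH,CH} and fix the leading logarithm at each order. They do not give the complete correction at any new order. Subleading logarithms and running-coupling effects are known to be large in inclusive DIS, and would have to be included before a comparison with data.

\section{Bibliography}
\begin{footnotesize}
\renewcommand{\refname}{}
\begin{thebibliography}{99}
\bibitem{NLO} A.~Daleo, D.~de Florian and R.~Sassot, hep-ph/0411212; B.~A.~Kniehl, G.~Kramer and M.~Maniatis, hep-ph/0411300.
\bibitem{Sandoval} C.~Sandoval, arXiv:0908.0824.
\bibitem{Dong1} L.~Dong, S.~Fang, J.~Gao, H.~T.~Li, D.~Y.~Shao and Y.~J.~Zhu, arXiv:2602.22972.
\bibitem{EW} L.~Bonino, T.~Gehrmann, M.~L\"ochner, K.~Sch\"onwald and G.~Stagnitto, arXiv:2506.19926; S.~Goyal, S.-O.~Moch, V.~Pathak and V.~Ravindran, arXiv:2603.30012.
\bibitem{Dong2} L.~Dong, S.~Fang, J.~Gao, H.~T.~Li, D.~Y.~Shao, H.~X.~Zhu and Y.~J.~Zhu, arXiv:2603.29673.
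\bibitem{Ahmed} T.~Ahmed and S.~M.~Hasan, arXiv:2612.41861.
\bibitem{SV} M.~Abele, D.~de Florian and W.~Vogelsang, arXiv:2203.07928; S.~Goyal, S.-O.~Moch, V.~Pathak, N.~Rana and V.~Ravindran, arXiv:2506.24078.
\bibitem{BS} I.~Borsa and M.~Stratmann, arXiv:2610.28207.
\bibitem{CCH} S.~Catani, M.~Ciafaloni and F.~Hautmann, Nucl. Phys. B366 (1991) 135.
\bibitem{CH} S.~Catani and F.~Hautmann, Nucl. Phys. B427 (1994) 475, hep-ph/9405388.
\bibitem{HELL} M.~Bonvini, S.~Marzani and C.~Muselli, arXiv:1708.07510.
\bibitem{FM} S.~Forte and C.~Muselli, arXiv:1511.05561.
\bibitem{Marzani} S.~Marzani, Phys. Rev. D93 (2016) 054047, arXiv:1511.06039.
\bibitem{NZ} N.~N.~Nikolaev and B.~G.~Zakharov, Z. Phys. C49 (1991) 607.
\bibitem{MXY} C.~Marquet, B.-W.~Xiao and F.~Yuan, Phys. Lett. B682 (2009) 207.
\bibitem{AMT} T.~Altinoluk, C.~Marquet and P.~Taels, arXiv:2103.14495.
\bibitem{MSS} L.~Motyka, M.~Sadzikowski and T.~Stebel, arXiv:1412.4675.
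\bibitem{forward} A.~H.~Mueller, Nucl. Phys. B (Proc. Suppl.) 18C (1991) 125; J.~Kwieci\'nski, A.~D.~Martin and J.~J.~Outhwaite, hep-ph/9903439.
\bibitem{BDW} J.~Bartels, V.~Del Duca and M.~W\"usthoff, hep-ph/9610450.
\bibitem{KT} Yu.~V.~Kovchegov and K.~Tuchin, Phys. Rev. D65 (2002) 074026.
\bibitem{BFKL} E.~A.~Kuraev, L.~N.~Lipatov and V.~S.~Fadin, Sov. Phys. JETP 45 (1977) 199; I.~I.~Balitsky and L.~N.~Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.
\bibitem{BFS} M.~Bonvini, S.~Frixione and G.~Stagnitto, arXiv:2603.02312.
\bibitem{BBDM} A.~Bacchetta, D.~Boer, M.~Diehl and P.~J.~Mulders, arXiv:0803.0227.
\bibitem{Luo} M.-x.~Luo, T.-Z.~Yang, H.~X.~Zhu and Y.~J.~Zhu, arXiv:1912.05778.
\end{thebibliography}
\end{footnotesize}

\end{document}
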